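\documentclass[10pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{ntn}[thm]{Notation}
\newtheorem{exa}[thm]{Example}
\newcommand{\af}{\alpha}
\newcommand{\dt}{\delta}
\newcommand{\ep}{\varepsilon}
\newcommand{\io}{\iota}
\newcommand{\ld}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\ph}{\varphi}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Cu}{\operatorname{Cu}}
\newcommand{\QT}{\operatorname{QT}}
\newcommand{\tsr}{\operatorname{tsr}}
\newcommand{\RR}{\operatorname{RR}}
\newcommand{\Iso}{\operatorname{Iso}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\spec}{\operatorname{sp}}
\newcommand{\nz}{\setminus\{0\}}

\title[Ranks and projections of large subalgebras]{The stable rank, real rank, and Cuntz semigroup of a large subalgebra}
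\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $B$ be a large subalgebra, in the sense of Phillips, of an infinite dimensional simple unital C*-algebra~$A$. With no further hypotheses, we show:
\begin{itemize}
\item $B$ is stably large and centrally large in $A$.
\item $B$ and $A$ have the same topological stable rank.
\item $B$ and $A$ have the same real rank, except in one case, characterized in terms of $K_0$, in which $\RR(A)=0$ and $\RR(B)=1$.
\item The map $\Cu(B)\to\Cu(A)$ preserves and reflects strict inequality. Its fibers over classes of nonzero finite projections are given by a K-theoretic formula, and all other fibers have exactly one point.
\end{itemize}
We also construct large subalgebras from Fredholm modules. They show that the exceptional case for the real rank occurs, and that an isomorphism on $K_0$ does not force an isomorphism on Cuntz semigroups.
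\end{abstract}

\maketitle

The aim of this paper is to determine exactly how the stable rank, the real rank, and the Cuntz semigroup of a large subalgebra are related to those of the containing algebra.

Large subalgebras were introduced by Phillips~\cite{Ph}, who modelled them on Putnam's subalgebras of crossed products by minimal homeomorphisms~\cite{Pt1}. The main results of~\cite{Ph} concern a \emph{stably} large subalgebra $B\subset A$. They say that $A$ and $B$ have the same traces and quasitraces, and that one is stably finite or purely infinite exactly when the other is. If $A$ is stably finite, then the radii of comparison also agree, and so do the Cuntz semigroups once the classes of nonzero projections are removed. Largeness is shown there to imply stable largeness when $A$ is stably finite, and the general case is left open. An example shows that classes of projections behave differently, but they are not described.

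Later work on ranks used the formally stronger notion of a \emph{centrally} large subalgebra. For such subalgebras, Archey and Phillips~\cite{ArPh} proved that stable rank one passes from $B$ to~$A$ (for separable~$A$), and Zhao, Fang, and Fan~\cite{ZFF} proved the same for real rank zero. In the stably finite case, tracial $\mathcal{Z}$-absorption passes in both directions for centrally large subalgebras~\cite{ABP}, and pureness does for large ones~\cite{ABMPS}. The results of~\cite{ELNW} on stable rank one and real rank zero allow a more general kind of approximation, but assume strict comparison. All these rank theorems go from the subalgebra to the containing algebra, and concern only the smallest value of the rank. Questions about what more is true are collected in~\cite{PhN}.

Let $B$ be a large subalgebra of an infinite dimensional simple unital C*-algebra~$A$, with inclusion map~$\io$. We assume neither separability nor finiteness. Our results are as follows.
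\begin{enumerate}
\item $M_n(B)$ is centrally large in $M_n(A)$ for every~$n$ (Theorem~\ref{T:Central}). So the three kinds of largeness are the same.
\item $\tsr(B)=\tsr(A)$, and $\RR(A)\le\RR(B)\le\max(1,\RR(A))$ (Theorem~\ref{T:Ranks}).
\item $\RR(B)=0$ if and only if $\RR(A)=0$ and, for each nonzero projection $e\in A$, every element of $K_0(A)/\io_*K_0(B)$ is represented by a subprojection of~$e$ (Theorem~\ref{T:RRZ}).
\item\label{I:Cu} For $\mu,\eta\in\Cu(B)$, we have $\mu<\eta$ if and only if $\io_*(\mu)<\io_*(\eta)$. If $p$ is a nonzero finite projection over~$A$, then the preimage of $\langle p\rangle$ in $\Cu(B)$ maps onto $\{x\in K_0(B)\colon \io_*(x)=[p]\}$, and each fiber of this map is in bijection with
\[
G_p=K_1(A)\big/\big(\io_*K_1(B)+K_1(A)_p\big).
\]
Here $K_1(A)_p$ consists of the classes of unitaries in the corner given by~$p$. Every other element of $\Cu(A)$ has exactly one preimage (Theorem~\ref{T:Cu}).
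\end{enumerate}
One might hope for the simpler statements that $\RR(B)=\RR(A)$ always, and that $\Cu(B)\to\Cu(A)$ is bijective as soon as $K_0(B)\to K_0(A)$ is. Both are false (Examples~\ref{E:Rot} and~\ref{E:Vill}).

The main tool is an extension $0\to J\to F\to A\to 0$ in which $F$ lies between $B$ and an ultrapower of~$B$. It has an absorption property like that of the purely large extensions of Elliott and Kucerovsky~\cite{EK}, and it turns the passage from $A$ to $B$ into a lifting problem. We build it using quasicentral approximate identities~\cite{AP,Arv} and excision of pure states~\cite{AAP}. The use of zero divisors and nilpotent elements to approximate by invertible elements goes back to R{\o}rdam~\cite{Ro}, and a substitution $b\mapsto t^*bt$ is used for real rank zero in~\cite{ZFF}. The parts of~(\ref{I:Cu}) which do not involve K-theory are obtained by combining Theorem~\ref{T:Central} with the comparison results of~\cite{Ph}.

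Section~\ref{S:Pre} lists the known results we use. Section~\ref{S:Central} treats central largeness, and Section~\ref{S:Ext} contains the extension and its lifting properties. The remaining main theorems are in Sections \ref{S:Rank}, \ref{S:Cu}, and~\ref{S:RRZ}. Section~\ref{S:Fred} gives the examples.

\section{Preliminaries}\label{S:Pre}

Here we fix notation and state the results to be quoted. Throughout the paper, $A$ is an infinite dimensional simple unital C*-algebra, $B\subset A$ is a C*-subalgebra containing~$1_A$, and $\io\colon B\to A$ is the inclusion. A nonzero homomorphism defined on $M_n(A)$ is injective, and in a unital representation of $M_n(A)$ no nonzero element acts compactly.

We write $a\precsim_D b$ for Cuntz subequivalence over~$D$, and $\langle a\rangle$ for the class of $a$ in $\Cu(D)$. The notation $\mu<\eta$ means $\mu\le\eta$ and $\mu\ne\eta$. We reserve $p\sim_D q$ for Murray-von Neumann equivalence of projections in matrices over~$D$. We use the standard facts in Lemma~1.4 of~\cite{Ph} without comment. In particular, $\|a-b\|<\ep$ implies $(a-\ep)_+\precsim_D b$. Also, if $a\precsim_D b$ in $D_+$ and $\ep>0$, there is $v\in D$ with $v^*v=(a-\ep)_+$ and $vv^*\in\overline{bDb}$.

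\begin{dfn}[\cite{Ph,ArPh}]\label{D:Large}
The subalgebra $B$ is \emph{large} in $A$ if, given a finite set $S\subset A$, $\ep>0$, $x\in A_+$ of norm~$1$, and $y\in B_+\nz$, one can find $g\in B$ with $0\le g\le1$, and $c_a\in A$ for $a\in S$, satisfying:
\begin{enumerate}
\item $\|c_a-a\|<\ep$ and $(1-g)c_a\in B$ for $a\in S$.
\item $g\precsim_B y$ and $g\precsim_A x$.
\item $\|(1-g)x(1-g)\|>1-\ep$.
\end{enumerate}
It is \emph{centrally large} if one can also require $\|ga-ag\|<\ep$ for $a\in S$. It is \emph{stably large} if $M_n(B)$ is large in $M_n(A)$ for all~$n$.
\end{dfn}

\begin{thm}[Phillips]\label{T:Ph}
Let $B$ be large in~$A$.
\begin{enumerate}
\item\label{Ph:Simple} $B$ is simple and infinite dimensional.
\item\label{Ph:Div} For every $n$, each nonzero hereditary subalgebra of $A$ or $B$ contains $n$ orthogonal, Cuntz equivalent, nonzero positive elements.
\end{enumerate}
If $B$ is stably large, then moreover:
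\begin{enumerate}\setcounter{enumi}{2}
\item\label{Ph:Gap} If $b,c\in(K\otimes B)_+$ and $b\oplus x\precsim_A c$ for some $x\in(K\otimes A)_+\nz$, then $b\precsim_B c$.
\item\label{Ph:Surj} Every element of $\Cu(A)$ which is not the class of a projection belongs to $\io_*\Cu(B)$.
\end{enumerate}
\end{thm}

\begin{proof}
See, in order, Propositions 5.2 and~5.5, Lemma~2.4, Lemma~6.5, and Theorem~6.6 of~\cite{Ph}.
\end{proof}

Let $D$ be a unital C*-algebra. We regard elements of $D^n$ as columns, and call a column \emph{real} if its entries are selfadjoint. A column $x$ is left invertible if and only if $x^*x$ is invertible. By definition, $\tsr(D)\le n$ if left invertible columns are dense in~$D^n$~\cite{Rf1}, and $\RR(D)\le n-1$ if left invertible real columns are dense in the real columns in~$D^n$~\cite{BP}. We need the following facts.
\begin{itemize}
\item If $D$ contains two isometries with orthogonal ranges, then $\tsr(D)=\infty$. If $\tsr(D)=1$, then $D$ is stably finite~\cite{Rf1}.
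\item If $\tsr(D)=1$, then $U(D)/U_0(D)\to K_1(D)$ is bijective~\cite{Rf2}.
\item A full $\sigma$-unital hereditary subalgebra of $M_n(D)$ is stably isomorphic to~$D$, and its inclusion is an isomorphism on K-theory~\cite{Br}. It has stable rank one if $D$ does~\cite{Rf1}.
\item If $\RR(D)=0$, then every hereditary subalgebra of $M_n(D)$ has real rank zero and an approximate identity of projections~\cite{BP}.
\end{itemize}

For projections $e,q\in M_n(D)$, an \emph{isometry from $e$ into $q$} is an element $w\in qM_n(D)e$ with $w^*w=e$. It is \emph{proper} if $ww^*\ne q$. The space of proper ones is denoted $\Iso_D(e,q)$. Sufficiently close isometries differ by left multiplication by a unitary close to~$q$. Therefore $w_0$ and $w_1$ are homotopic through isometries if and only if $w_1=uw_0$ for some $u\in U_0(qM_n(D)q)$. In that case $q-w_0w_0^*\sim_D q-w_1w_1^*$.

\begin{ntn}\label{N:Ultra}
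Let $\Lambda$ be the set of pairs $(S,\ep)$, with $S$ a finite subset of the closed unit ball of $A$ and $\ep\in(0,1)$, directed in the usual way. Fix an ultrafilter $\om$ on $\Lambda$ containing all tails. Let $D_\om$ be the quotient of $l^\infty(\Lambda,D)$ by the families whose norms tend to zero along~$\om$. Thus $A\subset A_\om$ and $B\subset B_\om\subset A_\om$. A bounded family $(a_\ld)$ with $\lim_\om\dist(a_\ld,B)=0$ represents an element of~$B_\om$.
\end{ntn}

We return from $D_\om$ to $D$ by \emph{passing to a coordinate}, which means using one of the following observations. Selfadjoint elements and positive contractions have representatives of the same kind. If an element is invertible, or a column is left invertible, then so are $\om$-almost all coordinates of any representative. If $e,q\in M_n(D)$ are projections, then by polar decomposition an isometry over $D_\om$ from $e$ into $q$ has a representative almost all of whose coordinates are isometries from $e$ into~$q$. If two such isometries are homotopic, then so are almost all their coordinates: subdivide the path, and use the fact that isometries at distance less than $1$ are homotopic.

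\section{Large subalgebras are stably centrally large}\label{S:Central}

We show in this section that approximate centrality is automatic. The argument needs only part of Definition~\ref{D:Large}, so it also gives a simpler test for largeness, to be used in Section~\ref{S:Fred}.

\begin{dfn}\label{D:Weak}
We say that $B$ is \emph{weakly large} in $A$ if for every finite set $S\subset A$, $\ep>0$, and $y\in B_+\nz$, there is $g\in B$ such that
\[
0\le g\le1,\quad g\precsim_B y,\quad \|1-g\|>1-\ep,\quad\text{and}\quad \dist((1-g)a,B)<\ep\ \text{ for } a\in S.
\]
\end{dfn}

\begin{lem}\label{L:Core}
Let $B$ be weakly large in~$A$. Let $S\subset A$ be finite, let $\ep>0$, let $y\in B_+\nz$, and let $x\in M_n(A)_+$ have norm~$1$. Then there are $g\in B$ and $c_a\in A$, for $a\in S$, such that:
\begin{enumerate}
\item $0\le g\le 1$ and $g\precsim_B y$.
\item $\|c_a-a\|<\ep$, $(1-g)c_a\in B$, and $\|ga-ag\|<\ep$ for $a\in S$.
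\item $\|(1-1_n\otimes g)x(1-1_n\otimes g)\|>1-\ep$.
\end{enumerate}
\end{lem}

\begin{proof}
We may assume that $S$ is in the unit ball and $\ep<1$. Set $\dt=\ep/5$. For each $\ld\in\Lambda$, apply Definition~\ref{D:Weak} to the pair $\ld$ and to~$y$, getting~$g_\ld$. Let $r\in B_\om$ be represented by $(1-g_\ld)$. Then $\|r\|=1$ and $rA\subset B_\om$. Taking adjoints gives $Ar\subset B_\om$.

Let $N$ be the ideal of $C^*(A,r)=C^*(A,r^2)$ generated by~$r^2$. It contains~$r$, and is the closed span of the words
\[
a_0r^2a_1r^2\cdots r^2a_k=(a_0r)(ra_1r)\cdots(ra_{k-1}r)(ra_k),
\]
with $k\ge1$ and $a_0,\dots,a_k\in A$. Hence $N\subset B_\om$. Since $N\neq0$ and $A$ is simple, the map from $M_n(A)$ to the multiplier algebra of $M_n(N)$ is isometric. So $\|(1_n\otimes e_\af)x(1_n\otimes e_\af)\|\to1$ for any approximate identity $(e_\af)$ of~$N$. Take one which is quasicentral in $C^*(A,r)$~\cite{AP,Arv}. We have $e_\af A\subset N\subset B_\om$ and $\|(1-e_\af)r\|\to0$.

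Choose a large~$\af$, and then a suitable coordinate~$\ld$. We get a positive contraction $e\in B$ such that, for $a\in S$,
\begin{gather*}
\|ea-ae\|<\dt,\qquad \dist(ea,B)<\dt^2,\\
\|(1-e)(1-g_\ld)\|<\dt,\qquad \|(1_n\otimes e)x(1_n\otimes e)\|>1-\dt.
\end{gather*}
Let $f\colon[0,1]\to[0,1]$ be $0$ on $[0,\dt]$, be $1$ on $[1-2\dt,1]$, and be linear in between. Set $g=1-f(e)$. Since $\|f(e)-e\|\le2\dt$, we get~(3) and the commutator estimate. Next,
\[
\|(1-e)-g_\ld(1-e)g_\ld\|<2\dt,
\]
so $g\precsim_B(1-e-2\dt)_+\precsim_B g_\ld\precsim_B y$.

Finally, let $h(t)=1/\max(t,\dt)$. Choose $b_a\in B$ with $\|b_a-ea\|<\dt^2$, and put $c_a=a+h(e)(b_a-ea)$. Then $\|c_a-a\|<\dt$. Since $f(t)h(t)t=f(t)$, we have $(1-g)c_a=f(e)h(e)b_a\in B$.
\end{proof}

\begin{thm}\label{T:Central}
The following are equivalent:
\begin{enumerate}
\item $B$ is weakly large in $A$.
\item $B$ is large in $A$.
\item $M_n(B)$ is centrally large in $M_n(A)$ for all $n$.
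\end{enumerate}
\end{thm}

\begin{proof}
Clearly (3) implies (2), and (2) implies (1). Assume~(1).

We claim that for $x\in A_+\nz$ and $y\in B_+\nz$ there is $y_0\in B_+\nz$ with $y_0\precsim_A x$ and $y_0\precsim_B y$. We may assume $\|y\|\le 1$. By simplicity there is $a\in A$ such that $z=yax$ has norm~$1$. Apply Lemma~\ref{L:Core} with $S=\{(ax)^*\}$, $\ep=\frac1{10}$, and $z^*z$ in place of~$x$. We get a positive contraction $r=1-g$ and $b\in B$ with $\|rz^*zr\|>\frac9{10}$ and $\|axr-b\|<\frac1{10}$. Then $w=yb\in B$ satisfies $\|w-zr\|<\frac1{10}$, so $\|w^*w-rz^*zr\|<\frac14$. Thus $y_0=(w^*w-\frac12)_+$ is nonzero, $y_0\precsim_B b^*y^2b\precsim_B y$, and $y_0\precsim_A rz^*zr\precsim_A x$. This proves the claim.

Using $y_0$ in Lemma~\ref{L:Core}, we see that $B$ is large. Now let $x\in M_n(A)_+$ have norm~$1$ and let $y\in M_n(B)_+\nz$. Apply the claim to a nonzero diagonal entry of each. By Theorem~\ref{T:Ph}(\ref{Ph:Div}), we then get $y_1\in B_+\nz$ with $1_n\otimes y_1\precsim_A x$ and $1_n\otimes y_1\precsim_B y$. Given a finite subset of $M_n(A)$ and $\ep>0$, apply Lemma~\ref{L:Core} to the set of its matrix entries, $\ep/n^2$, $y_1$, and~$x$. The element $1_n\otimes g$ has the required properties.
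\end{proof}

Thus the results of \cite{Ph} on stably large subalgebras, and those of \cite{ArPh,ABP,ZFF} on centrally large subalgebras, hold for large subalgebras. For instance, Corollary~6.16 and Proposition~6.9 of~\cite{Ph} become the following.

\begin{cor}
Let $B$ be large in $A$. Then $A$ is stably finite if and only if $B$ is, and restriction $\QT(A)\to\QT(B)$ is bijective.
\end{cor}

\section{The extension associated to a large subalgebra}\label{S:Ext}

From now through Section~\ref{S:RRZ}, the subalgebra $B$ is large in~$A$. We first produce a central cutoff $g\in B_\om$, together with a copy of $g$ which is orthogonal to it and on which $A$ compresses to scalars. Smallness of $g$ in the Cuntz semigroup does not directly give orthogonality. We get it by cutting off twice.

\begin{prp}\label{P:gv}
There are $g,v\in B_\om$ and a state $\ph$ on $A$ such that $0\le g\le1$, $gv=0$, and for all $a\in A$ we have
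\[
ga=ag,\qquad (1-g)a\in B_\om,\qquad\text{and}\qquad v^*av=\ph(a)g.
\]
\end{prp}

\begin{proof}
Fix $\ld=(S,\ep)\in\Lambda$. In this proof, $a$ runs through~$S$. By Theorem~\ref{T:Central}, there is a positive contraction $g_0\in B$ with
\[
\|1-g_0\|>1-\ep,\qquad \|g_0a-ag_0\|<\ep,\qquad \dist((1-g_0)a,B)<\ep.
\]
Set $g_1=(g_0-\ep)_+$. Then $\|g_1a-ag_1\|<3\ep$, and there are $b_a\in B$ with $\|(1-g_1)a-b_a\|<2\ep$. Since $\spec(g_0)$ meets $[0,\ep)$, there is $d\in B_+$ of norm~$1$ with $g_1d=0$. Choose a pure state $\psi$ on $B$ with $\psi(d)=1$, and extend it to a state $\ph_\ld$ on~$A$. Then $\ph_\ld(g_1)=0$, so $|\ph_\ld(a)-\psi(b_a)|<2\ep$.

We excise $\psi$ as in~\cite{AAP}. Let $L$ be its left kernel, so that $\ker\psi=L+L^*$ and $Ld\subset L$. Take $w=d(1-u)d$, with $u$ sufficiently far out in an approximate identity for $L\cap L^*$. Then $0\le w\le1$, $\psi(w)=1$, $g_1w=0$, and $\|w(b_a-\psi(b_a))w\|<\ep$. It follows that
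\begin{equation}\label{Eq:Exc}
\|w(a-\ph_\ld(a))w\|<5\ep.
\end{equation}

Set $y=(w-1+\ep)_+\neq0$. Use Theorem~\ref{T:Central} again to get a positive contraction $g_2\in B$ with
\[
g_2\precsim_B y,\qquad \|g_2a-ag_2\|<\ep,\qquad \dist((1-g_2)a,B)<\ep.
\]
Define $g_\ld=(g_1g_2g_1-\ep)_+$. Then $\|g_\ld a-ag_\ld\|<9\ep$. The identity
\[
1-g_1g_2g_1=(1-g_1)+g_1(1-g_2)+g_1g_2(1-g_1)
\]
shows that $\dist((1-g_\ld)a,B)<6\ep$. Since $g_1g_2g_1\precsim_B y$, there is $v_\ld\in B$ with $v_\ld^*v_\ld=g_\ld$ and $v_\ld v_\ld^*\in\overline{yBy}$. Then $g_1v_\ld=0$, so $g_\ld v_\ld=0$. Also $\|wv_\ld-v_\ld\|\le\ep$, so (\ref{Eq:Exc}) gives $\|v_\ld^*av_\ld-\ph_\ld(a)g_\ld\|<9\ep$.

Let $g$ and $v$ be represented by $(g_\ld)$ and $(v_\ld)$, and let $\ph$ be the weak* limit of $(\ph_\ld)$ along~$\om$.
\end{proof}

\begin{ntn}\label{N:Ext}
Fix $g$, $v$, and $\ph$ as in Proposition~\ref{P:gv}. Let $(\sigma,H,\xi_0)$ be the GNS representation of~$\ph$, and set $\widetilde H=\C\oplus H$. For $a\in A$ we have $av=(1-g)av\in B_\om$ and $g^{1/2}av=0$. Therefore
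\[
\Theta(\zeta,\,\sigma(a)\xi_0)=\zeta g^{1/2}+av
\]
extends to a well defined linear contraction $\Theta\colon\widetilde H\to B_\om$, such that
\begin{equation}\label{Eq:Theta}
\begin{aligned}
\Theta(\eta)^*\Theta(\xi)&=\langle\xi,\eta\rangle g&&\text{for }\xi,\eta\in\widetilde H,\\
a\Theta(\xi)&=\Theta(\sigma(a)\xi)&&\text{for }\xi\in H\text{ and }a\in A.
\end{aligned}
\end{equation}
Let $I$ be the closed span of all $\Theta(\xi)d\,\Theta(\eta)^*$ with $\xi,\eta\in\widetilde H$ and $d\in A_\om$. Define $J$ in the same way using $d\in B_\om$. These are hereditary subalgebras of $A_\om$ and $B_\om$ respectively, and $g\in J\subset I$. By (\ref{Eq:Theta}), and because $g$ commutes with~$A$, we have $AI\subset I$. So $E=A+I$ is a C*-algebra in which $I$ is an ideal. Set $F=E\cap B_\om$.
\end{ntn}

\begin{lem}\label{L:Exact}
We have $A\cap I=0$. The resulting homomorphism $\pi\colon E\to A$ is the identity on~$A$, and restricts to an exact sequence
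\[
0\longrightarrow J\longrightarrow F\stackrel{\pi}{\longrightarrow}A\longrightarrow0.
\]
If $b\in B^n$ and $z\in A^n$, then $z$ has a lift $y\in F^n$ with $\|y-b\|\le\|z-b\|$, which is real if $b$ and $z$ are.
\end{lem}

\begin{proof}
If $g=0$ then $I=0$. Otherwise, let $(\xi_m)$ be an orthonormal sequence in~$H$. By~(\ref{Eq:Theta}), $j\Theta(\xi_m)\to0$ for $j\in I$, while $\|\Theta(\xi_m)\|^2=\|g\|$. So $1\notin I$, and simplicity gives $A\cap I=0$.

An approximate identity $(e_\af)$ for $J$ satisfies $e_\af\Theta(\xi)\to\Theta(\xi)$, since $\Theta(\xi)\Theta(\xi)^*\in J$. So it is an approximate identity for~$I$. For $x\in I\cap B_\om$ we then have $x=\lim_\af e_\af xe_\af\in J$. Hence $\ker(\pi|_F)=J$. For the last statement, which includes surjectivity, take $y_i=b_i+(1-g)(z_i-b_i)$.
\end{proof}

In the rest of this section, $(D,N)$ is either of the pairs $(E,I)$ and $(F,J)$. The next lemma is the absorption property on which everything else depends. Its conclusion applies in particular to every $y\in M_n(N)$.

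\begin{lem}\label{L:Room}
Let $c\in M_n(A)\nz$ and let $h\in M_n(N)$. Then there is a sequence $(k_m)$ in $M_n(N)$ such that $k_m^*k_m=h^*h$ for all~$m$, and such that $yk_m\to0$ whenever $y\in M_n(D)$ satisfies $\pi(y)c=0$.
\end{lem}

\begin{proof}
Apply $\Theta$ entrywise, so that $\Theta(\xi)$ is a column for $\xi\in\widetilde H^n$. Then (\ref{Eq:Theta}) still holds, now with $a\in M_n(A)$. The element $h$ is a limit of finite sums $x=\sum_i\Theta(\xi_i)\rho_i$, in which $\xi_i\in\widetilde H^n$ and $\rho_i$ is a row $d_i\Theta(\eta_i)^*$, with $d_i$ in $A_\om$ or $B_\om$ as appropriate. All the $\xi_i$ can be taken in one separable subspace $H_1\subset\widetilde H^n$.

Since $\sigma(c)$ has infinite rank, there are isometries $S_m\colon H_1\to\overline{\sigma(c)H^n}$ with mutually orthogonal ranges. The expression $x^*x=\sum_{i,l}\langle\xi_l,\xi_i\rangle\rho_i^*g\rho_l$ does not change when every $\xi_i$ is replaced by $S_m\xi_i$. So $\widehat S_m(x)=\sum_i\Theta(S_m\xi_i)\rho_i$ defines a linear isometry from the closure of the space of such sums into $M_n(N)$, and $\widehat S_m(x)^*\widehat S_m(x)=x^*x$. Set $k_m=\widehat S_m(h)$.

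It remains to check that $y\Theta(S_m\xi)\to0$ for $\xi\in H_1$. Write $y=\pi(y)+j$ with $j\in M_n(I)$. By~(\ref{Eq:Theta}), we have $\pi(y)\Theta(S_m\xi)=0$, and also $\Theta(\eta)^*\Theta(S_m\xi)=\langle S_m\xi,\eta\rangle g\to0$ for all~$\eta$. The latter implies $j\Theta(S_m\xi)\to0$.
\end{proof}

\begin{lem}\label{L:Lift}
Let $e,q\in M_n(D)$ be projections, and let $a\in\pi(q)M_n(A)\pi(e)$. Suppose that $a^*a$ is invertible in the corner given by $\pi(e)$, and that $aa^*$ is not invertible in the corner given by~$\pi(q)$. Let $Y\subset qM_n(D)e$ be a compact set of lifts of~$a$, and let $\dt>0$. Then there is $k\in qM_n(N)e$ with $\|k\|\le\dt$ such that $(y+k)^*(y+k)$ is invertible in $eM_n(D)e$ for all $y\in Y$.
\end{lem}

\begin{proof}
Let $l\in eM_n(D)q$ lift $(a^*a)^{-1}a^*$. The elements $j_y=e-ly$, for $y\in Y$, form a compact subset of $eM_n(N)e$. Choose a positive contraction $h$ in this algebra with $\|j_y-j_yh\|\le\frac12$ for all $y\in Y$. Then $ly+j_yh$ is invertible in $eM_n(D)e$, and hence so is $y^*y+\dt^2h^2$. By compactness there is $\gamma>0$ such that $y^*y+\dt^2h^2\ge\gamma e$ for all $y\in Y$.

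The projection $c=\pi(q)-a(a^*a)^{-1}a^*$ is nonzero, and $a^*c=0$. Apply Lemma~\ref{L:Room} to $c$ and~$h$. Then $k_m=k_me$, $(1-q)k_m\to0$, and $y^*k_m\to0$ uniformly on~$Y$. So
\[
(y+\dt qk_m)^*(y+\dt qk_m)\longrightarrow y^*y+\dt^2h^2
\]
uniformly on~$Y$. Take $k=\dt qk_m$ with $m$ large.
\end{proof}

\begin{cor}\label{C:Iso}
Let $e,q\in M_n(D)$ be projections and let $a\in\Iso_A(\pi(e),\pi(q))$. Then $a$ lifts to an isometry from $e$ into~$q$, and any two such lifts are homotopic through isometries from $e$ into~$q$.
\end{cor}

\begin{proof}
For existence, apply Lemma~\ref{L:Lift} to one lift $y$, and take $(y+k)|y+k|^{-1}$. Given two isometric lifts $w_0$ and $w_1$, apply the lemma to the segment joining them, with $\dt=\frac12$. Every $z$ on the polygonal path through $w_0$, $w_0+k$, $w_1+k$, $w_1$ has $z^*z$ invertible in $eM_n(D)e$. Replace each $z$ by $z|z|^{-1}$.
\end{proof}

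\begin{lem}\label{L:Real}
Let $n\ge2$, and let $y\in D^n$ be a real column such that $\pi(y)$ is left invertible. Then $y$ is a limit of left invertible real columns.
\end{lem}

\begin{proof}
Put $a=\pi(y)$. We first check that $aa^*$ is not invertible. Otherwise there are $w_1,\dots,w_n\in A$ with $a_iw_j=\dt_{i,j}$. Then $a_1$ is selfadjoint and right invertible, hence invertible. So $w_2=0$, which contradicts $a_2w_2=1$.

Now follow the proof of Lemma~\ref{L:Lift}, with $e=e_{1,1}$, $q=1_n$, and $Y=\{y\}$. We get a row $l$ with $j=1-ly\in N$, a positive contraction $h\in N$ with $y^*y+h^2$ invertible, and columns $k_m=(k_{m,i})_i\in N^n$ such that
\[
k_m^*k_m=h^2,\qquad y^*k_m\to0,\qquad\text{and}\qquad xk_{m,i}\to0\ \text{ for all } x\in N.
\]
Let $k_m'$ be the column with entries $k_{m,i}^*$. Then $\|k_m'\|\le\sqrt n$ and $k_m'j\to0$. Also $\|k_{m,i}^2\|\le\|hk_{m,i}\|\to0$, so $k_m^*k_m'\to0$.

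Let $\dt>0$ satisfy $\dt\sqrt n\|l\|\le\frac12$. The columns $z_m=y+\dt(k_m'+k_m)$ are real. Writing $o(1)$ for terms which tend to zero in norm, we have $y+\dt k_m'=(1+\dt k_m'l)y+o(1)$, and $\|\dt k_m'l\|\le\frac12$. Therefore
\[
z_m^*z_m=(y+\dt k_m')^*(y+\dt k_m')+\dt^2h^2+o(1)\ge\tfrac14y^*y+\dt^2h^2+o(1).
\]
So $z_m$ is left invertible for large~$m$. Since $\dt$ can be arbitrarily small, the result follows.
\end{proof}

The last lemma of this section replaces the previous ones when there is no cokernel to use.

\begin{lem}\label{L:Inv}
Let $t\in D$ be selfadjoint, and suppose that $\pi(t)c=0$ for some $c\in A\nz$. Then for every $j\in N$, the element $(1+j)t$ is a limit of invertible elements of~$D$.
\end{lem}

\begin{proof}
Let $h\in N$ be a positive contraction, and apply Lemma~\ref{L:Room} to $c$ and~$h$. Then $k_m^*t\to0$, and $xk_m\to0$ and $k_m^*x\to0$ for $x\in N$. In particular $\|k_m^2\|=\|hk_m\|\to0$ and $(k_mj)^2\to0$. So $1+k_m^*$ and $1+k_mj$ are invertible for large~$m$. Selfadjoint elements are limits of invertible elements. Hence, for large~$m$, so is
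\[
z_m=(1-k_mk_m^*)(1+k_m^*)(1+k_mj)t.
\]
We have $(1+k_m^*)(1+k_mj)t=(1+h^2j+k_mj)t+o(1)$, and multiplying this on the left by $k_m^*$ gives $h^2jt+o(1)$. Therefore
\[
z_m=(1+h^2j)t+k_m(j-h^2j)t+o(1).
\]
Thus $\limsup_m\|z_m-(1+j)t\|\le2\|j-h^2j\|\,\|t\|$. Let $h$ run through an approximate identity for~$N$.
\end{proof}

\section{The stable rank and real rank of a large subalgebra}\label{S:Rank}

We now compare the ranks of $A$ and~$B$. Going from $B$ to $A$ uses an explicit factorization, and going from $A$ to $B$ uses the lifting lemmas. Both start from a standard perturbation.

\begin{lem}\label{L:Ker}
Let $C$ be a unital C*-algebra, and let $x\in C^n$ fail to be left invertible. Then $x$ is a limit of columns $x'$, real if $x$ is, for which there are a positive contraction $k\in C$ and $c\in C_+\nz$ with $x'k=0$ and $kc=c$.
\end{lem}

\begin{proof}
For $\dt>0$, let $f_\dt$ be $0$ on $[0,\dt]$, be $1$ on $[2\dt,\infty)$, and be linear in between. Set $s=f_{4\dt}(x^*x)$, $k=1-f_{2\dt}(x^*x)$, and $c=1-f_\dt(x^*x)$. Then $sk=0$, $kc=c$, and $\|x-xs\|\le(8\dt)^{1/2}$. Since $0\in\spec(x^*x)$, we have $c\ne0$. Take $x_i'=x_is$, or $x_i'=sx_is$ in the real case.
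\end{proof}

\begin{prp}\label{P:Up}
We have $\tsr(A)\le\tsr(B)$ and $\RR(A)\le\RR(B)$.
\end{prp}

\begin{proof}
Suppose $\tsr(B)\le n$, and let $x\in A^n$. To approximate $x$ by left invertible columns, we may assume that $xk=0$ and $kc=c$, with $k$ and $c$ as in Lemma~\ref{L:Ker}. Choose orthonormal vectors $\xi_1,\dots,\xi_n\in\sigma(c)H$, and set $v_i=\Theta(\xi_i)\in B_\om$. By~(\ref{Eq:Theta}), we have $kv_i=v_i$ and $v_i^*v_j=\dt_{i,j}g$. In particular, $x_iv_j=0$. Define
\[
w=\sum_{i=1}^nv_ix_i\qquad\text{and}\qquad t=1-k+w.
\]
Then $w^2=0$ and $(1-k)w=0$. So $\zeta(\zeta-t)=(\zeta-(1-k))(\zeta-w)$ is invertible for $\zeta\in\C\setminus[0,1]$. Thus $t$ is a limit of invertible elements of~$A_\om$. Moreover,
\begin{equation}\label{Eq:t}
x_it=x_i\qquad\text{and}\qquad v_i^*t=gx_i.
\end{equation}
So the elements $b_i=(1-g)x_i+v_i^*\in B_\om$ satisfy $b_it=x_i$. Perturb $t$ to an invertible element and pass to a coordinate. We see that $x$ is a limit of columns $b't'$ with $b'\in B^n$ and $t'\in A$ invertible. We may perturb $b'$ to be left invertible, and then so is~$b't'$. Hence $\tsr(A)\le n$.

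Now suppose that $\RR(B)\le n-1$ and that $x$ is real. Proceed as above, but use the selfadjoint elements $b_i=(1-g)x_i+\frac12(v_i+v_i^*)$. Since $g$ commutes with~$x_i$, and $t^*x_i=x_i$, it follows from~(\ref{Eq:t}) that
\[
t^*(1-g)x_it=(1-g)x_i\qquad\text{and}\qquad t^*v_i^*t=gx_i=t^*v_it.
\]
So $t^*b_it=x_i$. The substitution $b_i'\mapsto(t')^*b_i't'$, with $t'$ invertible, preserves left invertible real columns. We conclude as before.
\end{proof}

\begin{thm}\label{T:Ranks}
Let $B$ be a large subalgebra of an infinite dimensional simple unital C*-algebra~$A$. Then
\[
\tsr(B)=\tsr(A)\qquad\text{and}\qquad \RR(A)\le\RR(B)\le\max(1,\RR(A)).
\]
\end{thm}

\begin{proof}
By Proposition~\ref{P:Up}, only the upper bounds for $B$ remain. To approximate a column over $B$ by left invertible (real) columns, it suffices to do so over $F\subset B_\om$ and pass to a coordinate. Let $\ep>0$.

Suppose that $n\ge2$ and $\RR(A)\le n-1$. Let $b\in B^n$ be real. Choose a left invertible real column $z\in A^n$ with $\|z-b\|<\ep$. By Lemma~\ref{L:Exact}, it has a real lift $y\in F^n$ with $\|y-b\|<\ep$. Apply Lemma~\ref{L:Real} to~$y$. This shows that $\RR(B)\le n-1$.

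Suppose that $n\ge2$ and $\tsr(A)\le n$. Given $b\in B^n$, choose $z$ and $y$ in the same way, without requiring them to be real. If $zz^*$ were invertible, the adjoints of the entries of $z|z|^{-1}$ would be isometries with orthogonal ranges, forcing $\tsr(A)=\infty$. So Lemma~\ref{L:Lift} applies to~$y$, with $e=e_{1,1}$ and $q=1_n$. Hence $\tsr(B)\le n$.

Finally, suppose that $\tsr(A)=1$, and let $b\in B$. By Lemma~\ref{L:Ker}, we may assume that there are a positive contraction $t=1-k\in B$ and $c\in B_+\nz$ with $bt=b$ and $tc=0$. Choose an invertible $z_0\in A$ with $\|z_0-b\|<\ep$. By the facts in Section~\ref{S:Pre}, there is a unitary $u\in1+\overline{cAc}$ with $[u]=-[z_0]$ in $K_1(A)$, and $z=z_0u$ is then in the identity component of the invertible group of~$A$. So $z$ has an invertible lift $Z\in F$. Since $bu=b$, we have $\|z-b\|<\ep$. So $z$ also has a lift $y\in F$ with $\|y-b\|<\ep$. Write $y=Z(1+j)$ with $j\in J$. Then $\|yt-b\|=\|(y-b)t\|<\ep$, and $yt=Z(1+j)t$ is a limit of invertible elements of $F$ by Lemma~\ref{L:Inv}.
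\end{proof}

\section{Projections and the Cuntz semigroup}\label{S:Cu}

This section describes the part of the Cuntz semigroup which is deleted in~\cite{Ph}. The point is that, although $A$ and $B$ may have different projections and different unitaries, they have the same proper isometries up to homotopy.

\begin{prp}\label{P:Iso}
Let $e,q\in M_n(B)$ be projections. Then the inclusion of $\Iso_B(e,q)$ in $\Iso_A(e,q)$ induces a bijection on path components.
\end{prp}

\begin{proof}
Let $a\in\Iso_A(e,q)$. Corollary~\ref{C:Iso} for $F$ gives an isometric lift $w\in M_n(F)$. Over~$E$, both $w$ and $a$ are isometric lifts of~$a$. So they are homotopic by Corollary~\ref{C:Iso} for~$E$. Passing to a coordinate gives an isometry over $B$ which is homotopic to $a$ over~$A$, and hence is proper.

Suppose that $w_0,w_1\in\Iso_B(e,q)$ are homotopic over~$A$. Write $w_1=uw_0$ with $u\in U_0(qM_n(A)q)$, and lift $u$ to $U\in U_0(qM_n(F)q)$. Over~$F$, the isometry $w_0$ is homotopic to $Uw_0$. Since $Uw_0$ and $w_1$ both lift~$w_1$, they are homotopic by Corollary~\ref{C:Iso}. Pass to a coordinate.
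\end{proof}

\begin{dfn}
For a nonzero projection $p\in M_n(A)$, let $K_1(A)_p\subset K_1(A)$ be the subgroup of all classes $[u+1_n-p]$ with $u$ a unitary in $pM_n(A)p$. Set
\[
G_p=K_1(A)\big/\big(\io_*K_1(B)+K_1(A)_p\big).
\]
These groups depend only on the Murray-von Neumann class of~$p$.
\end{dfn}

\begin{thm}\label{T:Proj}
Let $p$ be a nonzero projection over~$A$, and let $x\in K_0(B)$ satisfy $\io_*(x)=[p]$. Let $X$ be the set of $\sim_B$ classes of projections $q$ over $B$ such that $q\sim_A p$ and $[q]=x$. Then $X$ is nonempty, and a choice of base point determines a bijection $X\to G_p$.
\end{thm}

\begin{proof}
Write $x=[q']-[1_m]$ with $q'$ a projection over~$B$. After adding an identity matrix to $q'$ and increasing~$m$, we have $q'\sim_A p\oplus1_m$. So there is $a\in\Iso_A(1_m,q')$ with $q'-aa^*\sim_A p$. By Proposition~\ref{P:Iso}, $a$ is homotopic to some $w\in\Iso_B(1_m,q')$. Then $q'-ww^*$ represents an element of~$X$.

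Fix a projection $q_0$ representing an element of~$X$. Set $Q_m=q_0\oplus1_m$ and $e_m=0\oplus1_m$. Let $q$ represent any element of~$X$. For large~$m$, there are a partial isometry $s$ over $B$ from $q\oplus1_m$ onto~$Q_m$, and a partial isometry $w$ over $A$ from $q_0$ onto~$q$. Call
\[
u=s(w\oplus1_m)
\]
a \emph{unitary for~$q$}. It is a unitary in the corner over $A$ given by~$Q_m$. We may increase $m$ by replacing $u$ with $u\oplus1$. For fixed~$m$, the other unitaries for $q$ are exactly the elements $u_1u(u_2\oplus1_m)$, with $u_1$ a unitary in the corner over $B$ given by $Q_m$ and $u_2$ a unitary in the corner over $A$ given by~$q_0$. Hence the $K_1$ classes of all the unitaries for $q$ form exactly one coset $d(q)\in G_p$. It depends only on the $\sim_B$ class of~$q$. Note also that
\begin{equation}\label{Eq:Frame}
ue_m\in\Iso_B(e_m,Q_m)\qquad\text{and}\qquad Q_m-ue_mu^*\sim_B q.
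\end{equation}

Suppose $d(q)=d(q')$. Choose unitaries $u$ for $q$ and $u'$ for $q'$ with the same class in $K_1(A)$. After increasing~$m$, they are homotopic in the corner given by~$Q_m$. Then $ue_m$ and $u'e_m$ are homotopic over~$A$, hence over $B$ by Proposition~\ref{P:Iso}. Now (\ref{Eq:Frame}) gives $q\sim_B q'$. So $d$ is injective.

Any class in $K_1(A)$ is represented by a unitary $u$ in the corner given by some~$Q_m$. By Proposition~\ref{P:Iso}, after multiplying $u$ on the left by a unitary homotopic to~$Q_m$, we may assume that $ue_m$ has entries in~$B$. Then $q=Q_m-ue_mu^*$ is a projection over $B$ with $[q]=x$, and $w=u(q_0\oplus0)$ is a partial isometry from $q_0$ onto~$q$. Take $s$ to be the inclusion on the summand $q$ and to be $ue_m$ on the summand~$1_m$. Then $s(w\oplus1_m)=u$. So $d$ is surjective.
\end{proof}

\begin{lem}\label{L:Order}
Let $\mu,\eta\in\Cu(B)$ satisfy $\io_*(\mu)\le\io_*(\eta)$. Then either $\mu\le\eta$, or $\io_*(\mu)$ and $\io_*(\eta)$ are both equal to the class of one nonzero finite projection.
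\end{lem}

\begin{proof}
By Theorem~\ref{T:Central}, we may use Theorem~\ref{T:Ph}(\ref{Ph:Gap}). Write $\mu=\langle b\rangle$ and $\eta=\langle c\rangle$. We may assume $b\ne0$.

If $0$ is a limit point of $\spec(b)$, then for each $\ep>0$ functional calculus gives $x\neq0$ with $(b-\ep)_+\oplus x\precsim_A b\precsim_A c$. So $(b-\ep)_+\precsim_B c$ for all~$\ep$, and $\mu\le\eta$.

Otherwise we may assume that $b$ is a projection. If it is infinite over~$A$, then $b\oplus x\precsim_A b\precsim_A c$ for some $x\neq0$, so $\mu\le\eta$. If it is finite, choose a projection $p\in\overline{c(K\otimes A)c}$ equivalent to~$b$. The element $x=(1-p)c(1-p)$ is in the same hereditary subalgebra, so $b\oplus x\precsim_A c$. If $x\neq0$, then $\mu\le\eta$. If $x=0$, then $c=pcp$, so $\io_*(\eta)=\langle p\rangle=\io_*(\mu)$.
\end{proof}

\begin{thm}\label{T:Cu}
Let $B$ be a large subalgebra of an infinite dimensional simple unital C*-algebra~$A$.
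\begin{enumerate}
\item If $\xi\in\Cu(A)$ is not the class of a nonzero finite projection, then $\xi$ has exactly one preimage in $\Cu(B)$.
\item Let $p$ be a nonzero finite projection over~$A$. Then every preimage of $\langle p\rangle$ is the class of a projection~$q\sim_A p$. The map $\langle q\rangle\mapsto[q]$ is a surjection from the set of preimages onto $\{x\in K_0(B)\colon\io_*(x)=[p]\}$, and each of its fibers is in bijection with~$G_p$.
\item For $\mu,\eta\in\Cu(B)$, we have $\mu<\eta$ if and only if $\io_*(\mu)<\io_*(\eta)$.
\end{enumerate}
\end{thm}

\begin{proof}
In (1), uniqueness follows from Lemma~\ref{L:Order}. Existence is trivial for $\xi=0$, and follows from Theorem~\ref{T:Central} and Theorem~\ref{T:Ph}(\ref{Ph:Surj}) if $\xi$ is not the class of a projection. An infinite projection in a simple C*-algebra is full and properly infinite. So its class is the largest element $\sup_n n\langle1\rangle$ of $\Cu(A)$, which is in the range of~$\io_*$.

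For (2), let $\io_*(\langle b\rangle)=\langle p\rangle$. Then $p\precsim_A(b-\dt)_+$ for some $\dt>0$. If $\spec(b)$ met $(0,\dt)$, we would get $p\oplus x\precsim_A p$ with $x\neq0$, and $p$ would be infinite by Lemma~3.1 of~\cite{KR}. So $\langle b\rangle$ is the class of a projection $q$ over~$B$. A projection which is Cuntz equivalent to a finite projection is Murray-von Neumann equivalent to it. Applying this over $A$ and over~$B$, we identify the set of preimages with the set of $\sim_B$ classes of projections $q$ over $B$ with $q\sim_A p$. Now use Theorem~\ref{T:Proj}.

For (3), if $\io_*(\mu)<\io_*(\eta)$ then $\mu<\eta$ by Lemma~\ref{L:Order}. For the converse, suppose that $\mu\le\eta$ and $\io_*(\mu)=\io_*(\eta)$. We must show that $\mu=\eta$. By (1) and~(2), we may assume that $\mu=\langle q\rangle$ and $\eta=\langle q'\rangle$, for projections $q\le q'$ which are finite and equivalent over~$A$. Then $q=q'$.
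\end{proof}

\begin{cor}\label{C:Cu}
Suppose in addition that $A$ is stably finite.
\begin{enumerate}
\item $\Cu(B)\to\Cu(A)$ is surjective if and only if $K_0(B)\to K_0(A)$ is surjective.
\item $\Cu(B)\to\Cu(A)$ is injective if and only if $K_0(B)\to K_0(A)$ is injective and $G_q=0$ for all nonzero projections $q$ over~$B$. In this case it is an order embedding.
\item If $K_0(B)\to K_0(A)$ is bijective, and either $K_1(B)\to K_1(A)$ is surjective or $\tsr(A)=1$, then $\Cu(B)\to\Cu(A)$ is an isomorphism.
\end{enumerate}
\end{cor}

\begin{proof}
Parts (1) and (2) are immediate from Theorem~\ref{T:Cu}. (For injectivity on~$K_0$, consider the preimages of $\langle1\rangle$.) Either hypothesis in (3) makes every $G_p$ trivial.
\end{proof}

\section{Real rank zero}\label{S:RRZ}

Theorem~\ref{T:Ranks} determines $\RR(B)$ unless $\RR(A)=0$, in which case $\RR(B)$ is $0$ or~$1$. We use Theorem~\ref{T:Proj} to decide which.

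\begin{thm}\label{T:RRZ}
Let $B$ be a large subalgebra of an infinite dimensional simple unital C*-algebra~$A$. Then $\RR(B)=0$ if and only if $\RR(A)=0$ and the following condition holds.
\begin{itemize}
\item[($*$)] For every $x\in K_0(A)$ and every nonzero projection $e\in A$, there is a projection $f\le e$ in $A$ with $x-[f]\in\io_*K_0(B)$.
\end{itemize}
In particular, if $K_0(B)\to K_0(A)$ is surjective, then $\RR(B)=\RR(A)$.
\end{thm}

\begin{proof}
Suppose $\RR(B)=0$. Then $\RR(A)=0$ by Theorem~\ref{T:Ranks}. Since $[1]\in\io_*K_0(B)$, it suffices to prove ($*$) for $x=[p]$, with $p\in M_n(A)$ a projection. Let $\dt\in(0,\frac1{10})$. By Theorem~\ref{T:Central}, there are $g_0,b\in M_n(B)$ with $0\le g_0\le1$, $g_0\precsim_A e$, and $\|p(1-g_0)-b\|<\dt$. The hereditary subalgebra of $M_n(B)$ generated by $(bb^*-\frac14)_+$ has an approximate identity of projections. So it contains a projection $q$ with $\|(1-q)b\|^2<\frac12$. We have $q\le4bb^*$, whence $\|(1-p)q\|\le2\|(1-p)b\|<2\dt$. If $\dt$ is small enough, there is therefore a projection $q'\le p$ with $\|q'-q\|<\frac1{10}$. Set $f_0=p-q'$. Then
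\[
\|f_0(1-g_0)\|=\|(1-q')p(1-g_0)\|\le\dt+\tfrac1{10}(1+\dt)+2^{-1/2}<1.
\]
So $f_0\precsim_A f_0g_0f_0\precsim_A e$. Thus $f_0$ is equivalent to a projection $f\le e$, and $[p]-[f]=[q]\in\io_*K_0(B)$.

Conversely, assume that $\RR(A)=0$ and that ($*$) holds. Let $b\in B$ be selfadjoint and let $\ep>0$. It suffices to find an invertible selfadjoint element of $F$ within $\ep$ of~$b$. By Lemma~\ref{L:Ker}, we may assume that $tbt=b$ and $tc=0$ for a positive contraction $t\in B$ and some $c\in B_+\nz$. Choose nonzero orthogonal projections $p_+,p_-,e\in\overline{cAc}$, and set $r=1-p_+-p_--e$. Then $b\in rAr$. Choose a selfadjoint element $z_0$, invertible in $rAr$, with $\|z_0-b\|<\ep$. Let $p_0$ be its spectral projection for $(0,\infty)$. By~($*$), there is a projection $f\le e$ such that $p=p_0+p_++f$ has class in $\io_*K_0(B)$. Set
\[
z=z_0+\ep(p_++f)-\ep(p_-+e-f).
\]
This element is invertible and selfadjoint, $\|z-b\|\le\ep$, and its spectral projection for $(0,\infty)$ is~$p$.

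By Theorem~\ref{T:Proj}, $p\sim_A q$ for some projection $q$ over~$B$. Since $p\neq1$, Corollary~\ref{C:Iso} applies to an isometry from $q$ into $1$ with range~$p$. The range of a lift is a projection $Q\in F$ with $\pi(Q)=p$. Lift $|z|^{1/2}$ to a positive invertible element $R\in F$. Then $Z=R(2Q-1)R$ is an invertible selfadjoint lift of~$z$. By Lemma~\ref{L:Exact}, there is a selfadjoint $j\in J$ with $\|Z+j-b\|\le\ep$. Let $j_\pm$ be its positive and negative parts.

Apply Lemma~\ref{L:Room} to $p_\pm$ and $(\ep^{-1}j_\pm)^{1/2}$, getting sequences $(k_m^\pm)$ in $J$ with
\[
(k_m^\pm)^*k_m^\pm=\ep^{-1}j_\pm,\qquad (Z\mp\ep)k_m^\pm\to0,\qquad\text{and}\qquad tk_m^\pm\to0.
\]
Evaluating $(k_m^+)^*Zk_m^-$ in two ways shows that $(k_m^+)^*k_m^-\to0$. So $k_m=k_m^++k_m^-$ satisfies $k_m^*Zk_m\to j$ and $tZk_m\to0$. Hence
\[
[(1+k_m)t]^*\,Z\,[(1+k_m)t]\longrightarrow t(Z+j)t.
\]
By Lemma~\ref{L:Inv}, each term on the left is a limit of invertible selfadjoint elements of~$F$. Since $\|t(Z+j)t-b\|\le\ep$ and $\ep>0$ is arbitrary, $b$ is a limit of such elements. So $\RR(B)=0$.
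\end{proof}

\section{Large subalgebras from Fredholm modules}\label{S:Fred}

We finish with a construction of large subalgebras, and use it to show that neither condition~($*$) nor the groups $G_p$ can be omitted. Subalgebras defined by commutation with the operator of a Fredholm module were studied by Putnam~\cite{Pt2}, and Proposition~\ref{P:K0} is in the spirit of his excision theorem. We give direct proofs.

\begin{ntn}\label{N:Fred}
Let $A$ be unitally represented on a Hilbert space~$\mathcal H$. Let $R\in L(\mathcal H)$ be a selfadjoint unitary which commutes with $A$ modulo compact operators. We assume one of the following.
\begin{itemize}
\item \emph{Odd case.} The representation is irreducible, and both $P=\frac12(1+R)$ and $1-P$ have infinite rank.
\item \emph{Even case.} $\mathcal H=\mathcal H_0\oplus\mathcal H_0$, the representation is the direct sum of two inequivalent irreducible representations on~$\mathcal H_0$, and $R$ exchanges the summands.
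\end{itemize}
Set $M=A''$, so that $RMR=M$. For $m\in M$ put $\Delta(m)=m-RmR$. Define $M_0=\ker\Delta$ and $B=A\cap M_0$. Thus $M_0=L(P\mathcal H)\oplus L((1-P)\mathcal H)$ in the odd case, and $M_0\cong L(\mathcal H_0)$ in the even case.

For a bounded net $(a_\af)$ in $A$ and $m\in M$, write $a_\af\Rightarrow m$ if $a_\af\to m$ *-strongly and $\|\Delta(a_\af)-\Delta(m)\|\to0$. Since $\Delta(ab)=\Delta(a)b+RaR\,\Delta(b)$ and $\Delta(A)$ consists of compact operators, this convergence is preserved by products. It is also preserved by linear combinations and adjoints, and hence by exponentials.
\end{ntn}

\begin{lem}\label{L:Mazur}
\begin{enumerate}
\item If $m\in M$ and $\Delta(m)$ is compact, there is a net $a_\af\Rightarrow m$ with $\|a_\af\|\le\|m\|$. It can be taken selfadjoint if $m$ is.
\item $\dist(a,B)\le\|\Delta(a)\|$ for all $a\in A$.
\item The unit ball of $B$ is *-strongly dense in that of~$M_0$.
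\end{enumerate}
\end{lem}

\begin{proof}
For (1), Kaplansky's density theorem gives a net with all these properties except norm convergence of $\Delta(a_\af)$. The compact operators $\Delta(a_\af-m)$ are bounded and tend to zero in the weak operator topology. So they tend to zero weakly in the Banach space of compact operators. By Mazur's theorem, we get norm convergence after passing to convex combinations of tails.

For (2), the element $m=\frac12\Delta(a)$ satisfies $\Delta(m)=\Delta(a)$. So (1) gives $a_1\in A$ with $\|a_1\|\le\frac12\|\Delta(a)\|$ and $\|\Delta(a-a_1)\|\le\frac12\|\Delta(a)\|$. Iterating gives $a_i\in A$ with $\sum_i\|a_i\|\le\|\Delta(a)\|$ and $a-\sum_ia_i\in B$.

Part (3) follows from (1) and (2).
\end{proof}

\begin{thm}\label{T:Fred}
In both cases of Notation~\ref{N:Fred}, $B$ is large in~$A$.
\end{thm}

\begin{proof}
By Theorem~\ref{T:Central}, it suffices to verify Definition~\ref{D:Weak}. Let $S$, $\ep$, and $y$ be given. Replacing $y$ by a function of~$y$, we may assume that $0\le y\le1$ and $yy'=y'$ for some $y'\in B_+\nz$. Let $z$ be a minimal central projection of~$M_0$. Then $a\mapsto za$ is a nonzero homomorphism from $A$ to the Calkin algebra, so $zy'$ has infinite rank.

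Choose a finite rank projection $e\in M_0$ with $\|(1-e)\Delta(a)\|<\ep$ for $a\in S$. By the previous paragraph, there is $s\in M_0$ with $s^*s=e$ and $ys=s$. Choose contractions $b_\af\in B$ converging *-strongly to~$s$, and set $g_\af=b_\af^*yb_\af$. Then $0\le g_\af\le1$, $g_\af\precsim_B y$, and $g_\af\to e$ strongly. So $\|1-g_\af\|\to1$. For $a\in S$, Lemma~\ref{L:Mazur}(2) gives
\[
\dist((1-g_\af)a,B)\le\|(1-g_\af)\Delta(a)\|\longrightarrow\|(1-e)\Delta(a)\|<\ep.
\]
Take $g=g_\af$ for a large~$\af$.
\end{proof}

In the odd case, let $\chi\colon K_1(A)\to\Z$ be the index pairing, $\chi([u])=\operatorname{ind}(PuP)$. We write $P$ also for $1_n\otimes P$. Clearly $\chi$ vanishes on $\io_*K_1(B)$.

\begin{prp}\label{P:K0}
In the odd case, $K_0(B)\to K_0(A)$ is surjective. If $\chi$ is surjective, then this map is bijective.
\end{prp}

\begin{proof}
Lemma~\ref{L:Mazur} applies to $M_n(B)\subset M_n(A)$ as well. Let $p\in M_n(A)$ be a projection other than $0$ and~$1$. Functional calculus applied to $\frac12(p+RpR)$ gives a projection $p'$ commuting with $P$ such that $p'-p$ is compact. By adding or removing a finite rank projection commuting with~$P$, we arrange that the essential codimension of $p'$ and $p$ is zero. Then $p'=e^{ih}pe^{-ih}$ for some compact selfadjoint~$h$~\cite{BDF}. Choose selfadjoint $a_\af\Rightarrow h$. Then $e^{ia_\af}pe^{-ia_\af}\Rightarrow p'$. By Lemma~\ref{L:Mazur}(2), the distance from these projections to $M_n(B)$ tends to zero. So $p$ is equivalent to a projection in $M_n(B)$.

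Now assume that $\chi$ is surjective. An element of the kernel has the form $[q_0]-[q_1]$, with $q_0,q_1\in M_n(B)$ projections and with a partial isometry $w\in M_n(A)$ from $q_0$ onto~$q_1$. By adding an identity matrix to $q_0$ and $q_1$ and a suitable unitary to~$w$, we arrange that $PwP\colon Pq_0\mathcal H^n\to Pq_1\mathcal H^n$ has index zero. The same is then true for $1-P$. So there is a partial isometry $w'$ from $q_0$ onto $q_1$ which commutes with $P$ and such that $w'-w$ is compact. Write $w'=we^{ih}$ with $h=q_0hq_0$ compact and selfadjoint. Choose selfadjoint $a_\af\Rightarrow h$. The elements $w\exp(iq_0a_\af q_0)$ are partial isometries from $q_0$ onto~$q_1$, and their distance to $M_n(B)$ tends to zero. So $q_0\sim_B q_1$.
\end{proof}

The examples use two standard theorems. If $A$ is separable and in the bootstrap class, then every homomorphism $K_i(A)\to\Z$ is the index pairing with a Fredholm module~\cite{RS}. By Voiculescu's theorem~\cite{Vo}, if $A$ is separable then any two unital representations of $A$ on nonzero separable Hilbert spaces are unitarily equivalent modulo compact operators. (Recall that $A$ is simple, unital, and infinite dimensional.)

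\begin{exa}\label{E:Rot}
The irrational rotation algebra $A=A_\theta$, which has real rank zero~\cite{EE}, has a large subalgebra with no projections other than $0$ and~$1$.

The trace identifies $K_0(A)$ with $\Z+\theta\Z$~\cite{PV,Rf0}. Realize the homomorphism $m+n\theta\mapsto n$ by unital representations $\rho_0$ and $\rho_1$ on separable infinite dimensional spaces, and an essentially unitary operator $T$ which intertwines them modulo compact operators. The index of $T$ is the value at~$[1]$, which is zero. So we may assume that the two spaces are the same and that $T=1$. By Voiculescu's theorem, we may replace $\rho_0$ and $\rho_1$ by compact perturbations which are irreducible and inequivalent. This is the even case of Notation~\ref{N:Fred}, so $B=\{a\in A\colon\rho_0(a)=\rho_1(a)\}$ is large. Every projection in $B$ pairs to zero. So it has integer trace, and is $0$ or~$1$. Thus $\RR(B)=1$ and $\RR(A)=0$.
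\end{exa}

\begin{exa}\label{E:Vill}
There are a simple unital AH algebra $A$ and a large subalgebra $B$ such that $K_0(B)\to K_0(A)$ is an isomorphism, but $\langle1\rangle\in\Cu(A)$ has infinitely many preimages in $\Cu(B)$.

The algebra is of the kind constructed by Villadsen~\cite{Vi1,Vi2}, who showed that $K_1$ of a simple algebra need not be generated by unitaries in the algebra itself. We need this failure to be detected by a surjection onto~$\Z$, so we give the details. Set $d_i=2^{i-1}$. Let $X_1=S^3$ and $X_{i+1}=X_i\times\C P^{d_i}$. Let $L_i$ be the hyperplane bundle on $\C P^{d_i}$. Let $\xi_1$ be the trivial line bundle on~$X_1$, and, suppressing pullbacks, let $\xi_{i+1}=\xi_i\oplus(\C^{d_i}\otimes L_i)$. Then $\xi_i$ has rank $d_i$ and $\dim X_i=2d_i+1$. Choose $x_i\in X_i$ so that, for every~$i$, the images in $X_i$ of the points $x_l$ with $l\ge i$ are dense. Identify the fiber of $\xi_i$ at $x_i$ with~$\C^{d_i}$.

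Let $A_i$ be the endomorphism algebra of~$\xi_i$, and let $A$ be the direct limit for the unital injective maps
\[
A_i\to A_{i+1},\qquad f\mapsto f\oplus(f(x_i)\otimes\mathrm{id}_{L_i}).
\]
The image of a nonzero element of $A_i$ eventually vanishes nowhere, so $A$ is simple. Under the identifications $K_1(A_i)=K^1(X_i)$, the maps on $K_1$ are the pullbacks, since the second summand factors through a matrix algebra.

Regard $\beta\in K^1(X_i)$ as a class in $K^0(S^1\times X_i)$ which restricts to zero on~$X_i$. Its total Chern class is $1+\tau\times\nu(\beta)$, where $\tau$ generates $H^1(S^1;\Z)$. The map $\nu$ is additive because $\tau^2=0$. So
\[
\chi_i(\beta)=\big\langle c_{d_i+1}([\xi_i]+\beta),\,[S^1\times X_i]\big\rangle=\big\langle\nu(\beta)\,c(\xi_i),\,[X_i]\big\rangle
\]
defines a homomorphism $K_1(A_i)\to\Z$. We have $c(\xi_{i+1})=c(\xi_i)(1+c_1(L_i))^{d_i}$ and $\langle c_1(L_i)^{d_i},[\C P^{d_i}]\rangle=1$. Therefore the $\chi_i$ are compatible, and define $\chi\colon K_1(A)\to\Z$. This map is surjective, since $\chi_1$ sends the Bott generator to~$\pm1$. If $\beta$ is the class of a unitary $u\in A_i$, then $[\xi_i]+\beta$ is the class of the bundle on $S^1\times X_i$ obtained by clutching $\xi_i$ with~$u$. This bundle has rank~$d_i$, so $\chi_i(\beta)=0$. Hence $\chi$ vanishes on $K_1(A)_{1}$.

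Realize $\chi$ by an odd Fredholm module with a unital representation. By Voiculescu's theorem, we may assume that the representation is irreducible. Since $\chi\neq0$, both $P$ and $1-P$ have infinite rank. The algebra $B$ of Notation~\ref{N:Fred} is large by Theorem~\ref{T:Fred}, and $K_0(B)\to K_0(A)$ is bijective by Proposition~\ref{P:K0}. Since $\chi$ vanishes on both $\io_*K_1(B)$ and $K_1(A)_1$, it induces a surjection $G_1\to\Z$. Now apply Theorem~\ref{T:Cu}(2).
\end{exa}

\end{document}
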